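\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Holomorphic sectional curvature and volume stability]{Volume stability of projective space under a lower bound on holomorphic sectional curvature}
\author{Claude}
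\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact K\"ahler manifold with holomorphic sectional curvature at least that of $\PP^n$, and with volume close to that of $\PP^n$, is biholomorphic to $\PP^n$ and Gromov-Hausdorff close to the Fubini-Study metric. Nothing is assumed about the Ricci curvature. The main step is a stability theorem for scalar curvature. On any compact K\"ahler-Einstein manifold, a cohomologous K\"ahler metric whose scalar curvature is almost bounded below by the Einstein value is $L^1$-close to the Einstein metric, up to an automorphism.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns compact K\"ahler manifolds $(M^n,\omega)$ whose holomorphic sectional curvature satisfies
\begin{align}\label{eq:hsc}
H(\omega)\geq 2,
\end{align}
and whose volume is nearly as large as possible. We normalize so that the Fubini-Study metric $\omega_{\PP^n}=\ddbar\log|Z|^2$ has $H\equiv 2$. Datar and Seshadri \cite{DS} recently proved that \eqref{eq:hsc} implies
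$$\Vol(M,\omega):=\int_M\omega^n\leq \Vol(\PP^n,\omega_{\PP^n})=(2\pi)^n,$$
with equality only for the Fubini-Study metric. Xiong and Yang \cite{XY} had obtained this bound under an additional assumption on the conjugate radius. Under a positive lower bound on the Ricci curvature, the corresponding inequality is due to Zhang \cite{Z}, and it is known to be stable. Almost maximal volume determines the complex structure, by Y.~Liu's appendix to \cite{Z} (see \cite{LMZ} for the sharp gap). It also determines the metric up to a small Gromov-Hausdorff error, by the theorem of Datar, Seshadri and Song \cite{DSS}, which is the K\"ahler counterpart of Colding's theorem \cite{Col}. To our knowledge neither statement was known under \eqref{eq:hsc}, where the theory of Ricci limit spaces is not available. We prove both.

\begin{thm}\label{thm:main}
Given $\vep>0$ and $n$, there is $\delta>0$ with the following property. If a compact K\"ahler manifold $(M^n,\omega)$ satisfies \eqref{eq:hsc} and
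$$\Vol(M,\omega)>(1-\delta)\Vol(\PP^n,\omega_{\PP^n}),$$
then there is a biholomorphism $\Phi:\PP^n\to M$ such that
$$\Phi^*\omega\geq(1-\vep)\,\omega_{\PP^n}\qquad\text{and}\qquad \sup_{\PP^n\times\PP^n}\big|d_{\Phi^*\omega}-d_{\omega_{\PP^n}}\big|<\vep.$$
In particular $d_{GH}\big((M,\omega),(\PP^n,\omega_{\PP^n})\big)<\vep$.
\end{thm}

The guiding idea comes from \cite{DSS}, which builds on Tian-Wang \cite{TW}. A one-sided curvature bound that is almost saturated in cohomology makes a metric almost Einstein in the $L^1$ sense, and stability then identifies the limit. We show that this idea needs only a lower bound on the \emph{scalar} curvature. One implicit Euler step of the K\"ahler-Ricci flow, in the sense of Rubinstein \cite{Ru}, replaces the given metric by an $L^1$-close one which is almost Einstein and does have a Ricci lower bound. This leads to Theorem \ref{thm:scalar} below, a scalar curvature version of \cite[Theorem 2]{DSS} that holds on every compact K\"ahler-Einstein manifold. The closest earlier result we know is the weak convergence theorem of Chu and Lee \cite{CL} for non-collapsing sequences on complex tori. The full strength of \eqref{eq:hsc} is used to identify the complex structure and to pass from $L^1$ convergence to uniform convergence of distances. Both steps rest on a form of G.~Liu's three circle theorem \cite{Liu}.

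The volume gap that forces $M\cong\PP^n$ is explicit (Proposition \ref{prop:hol}), but we obtain no rate in the metric statement. Nor do we claim Gromov-Hausdorff convergence from the scalar curvature bound alone; it fails in the related setting of the K\"ahler positive mass theorem \cite{Me}.

\section{Proof of the main theorem}

All manifolds are compact and connected. For $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ we measure lengths by $|v|^2=g_{j\bar k}v^j\bar v^k$, and we write $\Delta_\omega=\tr_\omega\ddbar$ and $S(\omega)=\tr_\omega\Rc(\omega)$. The Riemannian holomorphic sectional curvature is then $2H$, and $\Rc(\omega)\geq\la\omega$ means that the Riemannian Ricci curvature is at least $2\la$. We start with a general statement in which only $S$ is controlled.

\begin{thm}\label{thm:scalar}
Suppose $\Rc(\omega_{KE})=\la\omega_{KE}$ on $M^n$, where $\la\in\{-1,0,1\}$. Let $\omega_i\in[\omega_{KE}]$ be K\"ahler metrics with
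$$S(\omega_i)\geq n\la-\delta_i,\qquad 0<\delta_i\to0.$$
Then there are automorphisms $\sigma_i$ of $M$, equal to the identity if $\la\leq0$, such that $\sigma_i^*\omega_i^k\to\omega_{KE}^k$ in $L^1(M,\omega_{KE})$ for $k=1,\dots,n$.
\end{thm}

We collect the known facts that enter the proof. Let $V=\int_M\omega_{KE}^n$, and for K\"ahler forms $\alpha,\beta\in[\omega_{KE}]$ put
$$\Ent(\alpha,\beta)=\frac1V\int_M\log\frac{\alpha^n}{\beta^n}\,\alpha^n.$$
For $\omega_\chi=\omega_{KE}+\ddbar\chi>0$, let $I(\chi)=V^{-1}\int_M\chi(\omega_{KE}^n-\omega_\chi^n)$ and $J(\chi)$ be Aubin's functionals, so that $0\leq J\leq I\leq(n+1)J$. When $\la=1$, the K-energy is
$$\sM(\chi)=\Ent(\omega_\chi,\omega_{KE})-(I-J)(\chi).$$
These functionals depend only on $\omega_\chi$.

\begin{thm}[\cite{BM,DR,BB,BBEGZ}]\label{thm:known} Let $\la=1$.
\begin{enumerate}
\item[(a)] $\sM$ is nonnegative and $\Aut_0(M)$-invariant, and there are $c,C>0$ with $\sM(\chi)\geq c\inf_{\sigma\in\Aut_0(M)}J(\sigma^*\omega_\chi)-C$.
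\item[(b)] $\sM(\chi)\leq \osc\chi\cdot V^{-1}\int_M|S(\omega_\chi)-n|\,\omega_\chi^n$.
\item[(c)] If $I(\chi_i)$ is bounded and $\sM(\chi_i)\to0$, then $I(\sigma^*\omega_{\chi_i})\to0$ along a subsequence, for some $\sigma\in\Aut_0(M)$.
\end{enumerate}
\end{thm}

Part (a) is due to Bando-Mabuchi \cite{BM} and Darvas-Rubinstein \cite{DR}. Part (b) is the subslope inequality of \cite{BB} along the weak geodesic from $\chi$ to $0$, whose velocity is bounded by $\sup|\chi|$. In (c) the entropy is bounded, so by \cite{BBEGZ} a subsequence converges in energy to a minimizer of $\sM$. This minimizer is K\"ahler-Einstein, and hence lies in the orbit of $\omega_{KE}$ by \cite{BM}.

The first lemma says that entropy controls the whole metric tensor.

\begin{lem}\label{lem:pinsker}
Let $\alpha,\beta\in[\omega_{KE}]$ be K\"ahler forms, and let $a_1,\dots,a_n$ be the eigenvalues of $\beta$ with respect to $\alpha$. Then
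$$\frac1V\int_M\sum_j|a_j-1|\,\alpha^n\leq2\sqrt{n\,\Ent(\alpha,\beta)}.$$
\end{lem}
\begin{proof}
Since the forms are cohomologous, $\int_M\sum_ja_j\,\alpha^n=nV$. As $a-1-\log a\geq(\sqrt a-1)^2$, we get
$$\Ent(\alpha,\beta)=\frac1V\int_M\sum_j(a_j-1-\log a_j)\,\alpha^n\geq\frac1V\int_M\sum_j(\sqrt{a_j}-1)^2\alpha^n.$$
Also $V^{-1}\int_M\sum_j(\sqrt{a_j}+1)^2\alpha^n\leq4n$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:euler}
Let $\omega\in[\omega_{KE}]$ satisfy $S(\omega)\geq n\la-\delta$, and let $\tau>0$. There is a K\"ahler metric $\omega'\in[\omega_{KE}]$ with
$$\Rc(\omega')=\la\omega+\frac{\omega-\omega'}{\tau}\qquad\text{and}\qquad \Ent(\omega',\omega)\leq\tau\delta.$$
If $\la=\tau=1$ and $\delta\leq\delta_0(n)$, then $\diam(M,\omega')\leq D(n)$.
\end{lem}
\begin{proof}
Write $\Rc(\omega)=\la\omega+\ddbar h$. By the Aubin-Yau theorem there is $\omega'=\omega+\ddbar\psi$ with $\omega'^n=e^F\omega^n$, where $F=\psi/\tau+h$. This gives the formula for $\Rc(\omega')$. At a maximum point of $F$,
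$$0\geq\Delta_\omega F=\frac{\tr_\omega\omega'-n}{\tau}+S(\omega)-n\la\geq\frac{\tr_\omega\omega'-n}\tau-\delta.$$
The arithmetic-geometric mean inequality gives $F\leq n\log(1+\tau\delta/n)\leq\tau\delta$, and the entropy bound follows.

Now let $\la=\tau=1$, so that $\Rc(\omega')=2\omega-\omega'\geq-\omega'$. Let $a_j$ be the eigenvalues of $\omega$ with respect to $\omega'$, and put $f=4\sum_j|a_j-1|$. The Riemannian Ricci curvature of $\omega'$ is at least $\max(-2,2-f)$, and by Lemma \ref{lem:pinsker}
\begin{equation}\label{eq:f}
\int_Mf\,\omega'^n\leq8\sqrt{n\delta}\,V.
\end{equation}
The diameter bound is a variant of an argument of Sprouse \cite{Sp}. All metric notions in it refer to $\omega'$. Along a minimizing geodesic $\gamma$ of length $\ell$, the second variation formula gives
$$\frac{(2n-1)\pi^2}{2\ell}\geq\int_0^\ell\sin^2\frac{\pi t}{\ell}\,(2-f)\,dt\geq\ell-\int_\gamma f.$$
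Thus $\int_\gamma f\geq1$ as soon as $\ell\geq\ell_0(n)$. Put $R=\ell_0+2$ and suppose that $\diam M>2R$. Then every $x$ has a point $y$ at distance $R$, and $\int_\gamma f\geq 1$ for every minimizing geodesic from $B(x,1)$ to $B(y,1)$. The segment inequality \cite[Theorem 2.11]{CC} and the Bishop-Gromov inequality yield
$$\Vol\, B(x,4R)\leq C(n)\int_{B(x,4R)}f\,\omega'^n.$$
Let $x$ run over a maximal $4R$-separated set. These balls cover $M$ with multiplicity bounded in terms of $n$, so $V\leq C(n)\int_Mf\,\omega'^n$. For small $\delta$ this contradicts \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Apply Lemma \ref{lem:euler} to $\omega_i$, with $\tau_i=1$ if $\la=\pm1$ and $\tau_i=\delta_i^{-1/2}$ if $\la=0$. We obtain $\omega_i'=\omega_{KE}+\ddbar\chi_i$ with $\Ent(\omega_i',\omega_i)\to0$. We claim that, after pulling back $\omega_i$ and $\omega_i'$ by a common automorphism when $\la=1$,
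\begin{equation}\label{eq:ent}
\Ent(\omega_i',\omega_{KE})\to0.
\end{equation}

If $\la=-1$, then $\Rc(\omega_i')=-\omega_i'$, so $\omega_i'=\omega_{KE}$.

If $\la=0$, write $\omega_i=\omega_{KE}+\ddbar\varphi_i$ with $\sup\varphi_i=0$, and normalize $\chi_i$ so that $\omega_i'^n=e^{(\chi_i-\varphi_i)/\tau_i}\omega_{KE}^n$. Jensen's inequality gives $\int_M\chi_i\,\omega_{KE}^n\leq0$, and hence $\sup\chi_i\leq C$. By Tian's estimate \cite{T} there is $a>0$ with $\int_Me^{-a\varphi_i}\omega_{KE}^n\leq C$. Writing $E_i=\Ent(\omega_i',\omega_{KE})$ and using Jensen's inequality again, we find
$$\tau_iE_i=\frac1V\int_M(\chi_i-\varphi_i)\,\omega_i'^n\leq C+\frac{E_i+C}{a}.$$
Since $\tau_i\to\infty$, we get \eqref{eq:ent}.

If $\la=1$, we first apply an automorphism so that $J(\chi_i)$ is within $1$ of its infimum over the $\Aut_0(M)$-orbit. The metrics $\omega_i'$ have $\Rc\geq-\omega_i'$ and bounded diameter, so their Green's functions are uniformly bounded below (see \cite{BM}). Since $\Delta_{\omega_{KE}}\chi_i\geq-n$ and $\Delta_{\omega_i'}(-\chi_i)\geq-n$, Green's formula for the two metrics gives
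$$\osc\chi_i\leq I(\chi_i)+C.$$
In the notation of \eqref{eq:f} we have $|S(\omega_i')-n|\leq f/2$. Parts (a) and (b) of Theorem \ref{thm:known} therefore give
$$cJ(\chi_i)-C\leq\sM(\chi_i)\leq4\sqrt{n\delta_i}\,\big((n+1)J(\chi_i)+C\big).$$
It follows that $J(\chi_i)$ is bounded and $\sM(\chi_i)\to0$. Applying part (c) to every subsequence, we can choose further automorphisms after which $I(\chi_i)\to0$. Then $\Ent(\omega_i',\omega_{KE})=\sM(\chi_i)+(I-J)(\chi_i)\to0$, which is \eqref{eq:ent}.

By \eqref{eq:ent} and Pinsker's inequality, $\omega_i'^n\to\omega_{KE}^n$ in $L^1$. By Lemma \ref{lem:pinsker}, the eigenvalues of both $\omega_i$ and $\omega_{KE}$ with respect to $\omega_i'$ tend to $1$ in measure. Hence $\omega_i\to\omega_{KE}$ in measure. The positive functions $\omega_i^k\wedge\omega_{KE}^{n-k}/\omega_{KE}^n$ tend to $1$ in measure and have average $1$, so they converge in $L^1$. Up to a dimensional constant they dominate $|\omega_i^k|_{\omega_{KE}}$, and so $\omega_i^k\to\omega_{KE}^k$ in $L^1$.
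\end{proof}

We turn to holomorphic sectional curvature. Two classical facts will be used: $H\geq2\kappa^2>0$ implies $\diam M\leq\pi/2\kappa$ by Tsukamoto \cite{Ts}, and $S\geq\frac{n(n+1)}2\inf H$ by Berger's averaging formula. The next lemma is a global form of the three circle theorem of \cite{Liu}, and it is proved in the same way. From now on $B(x,r)$ denotes a closed ball.

\begin{lem}\label{lem:bw}
Suppose $H(\omega)\geq2$, and let $u$ be $\omega$-plurisubharmonic. For all $x\in M$ and $0<r<\pi/2$,
$$\sup_Mu\leq\sup_{B(x,r)}u-\log\sin^2r.$$
\end{lem}
\begin{proof}
Replacing $(\omega,u)$ by $(t\omega,tu)$ and letting $t\uparrow1$, we may assume that $H>2$. Then $\rho=d(x,\cdot)<\pi/2$. Put $\Psi(\rho)=\log\sin^2\rho\leq0$. It suffices to show that the maximum of $u-\Psi(\rho)$ on $\{\rho\geq r\}$ is not attained at a point $y$ with $\rho(y)>r$.

Suppose it is, and let $\gamma$ be a minimizing geodesic from $x$ to $y$. By Calabi's trick and the second variation formula in the direction $J\gamma'$, the function $\rho$ has a smooth upper support function $\tilde\rho$ at $y$ with $\nabla\tilde\rho=\gamma'$ and
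$$\nabla^2\tilde\rho(\gamma',\gamma')=0,\qquad\nabla^2\tilde\rho(J\gamma',J\gamma')<2\cot2\rho.$$
For the unit $(1,0)$-vector $v$ corresponding to $\gamma'$, we obtain at $y$
$$\partial_v\partial_{\bar v}\Psi(\tilde\rho)<\tfrac14\big(\Psi''+2\Psi'\cot2\rho\big)=-1.$$
So $u-\Psi(\tilde\rho)$ is strictly subharmonic on a small holomorphic disc through $y$ tangent to $v$. It also has a local maximum at $y$, because $\Psi$ is increasing. This is impossible.
\end{proof}

\begin{prop}\label{prop:hol}
Let $c=2n+\frac32$. If $(M^n,\omega)$ satisfies \eqref{eq:hsc} and
$$\Vol(M,\omega)>\Big(1-\frac{n}{2c^n}\Big)(2\pi)^n,$$
then $M$ is biholomorphic to $\PP^n$.
\end{prop}
\begin{proof}
By Yang's theorem \cite{Y}, $M$ is projective and $H^{2,0}(M)=0$. After a small perturbation and rescaling which preserve the hypotheses, we may assume that $\omega\in2\pi c_1(L)$ for an ample $\QQ$-line bundle $L$. Thus $L^n>1-n/2c^n$. Write $K=K_M$. Since $S\geq n(n+1)$, we have $-K\cdot L^{n-1}\geq(n+1)L^n$, and so
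$$\tau:=\sup\{t: L+tK\text{ is nef}\}\leq\frac1{n+1}.$$
By the rationality and cone theorems, $N=L+\tau K$ is a nef $\QQ$-divisor which vanishes on some $K$-negative extremal ray $\sR$. We will show that $-K\cdot\Gamma_0\geq n+1$ for every curve $\Gamma_0$ in $\sR$. Fix $x\in\Gamma_0$.

Let $k$ be large and divisible. Lemma \ref{lem:bw}, applied to $u=k^{-1}\log|s|^2$ with $r\to0$, shows that every nonzero $s\in H^0(M,kL)$ vanishes to order at most $k$ at $x$. (A bound of this type also underlies \cite{DS}.) Therefore
$$h^0(M,kL)=\sum_{p=0}^k\dim W_p,$$
where $W_p$ is the space of degree $p$ leading forms of sections at $x$. Put $\eta=1/2c$. Let $U_k$ be the space of sections vanishing to order at least $(1-\eta)k$ at $x$, and let $m=\lceil k/c\rceil$.

We claim that for large $k$ there is no curve $\Gamma\ni x$ along which all elements of $U_k$ vanish to order at least $m$. Suppose there is one, and let $P\in W_p$ be the leading form of $s$, with $p\geq(1-\eta)k$. Every nonzero derivative of $P$ of order less than $m$ is the leading form of a derivative of $s$, which vanishes on $\Gamma$. So $P$ vanishes to order at least $m$ at a fixed point of the projectivized tangent cone of $\Gamma$. This imposes $\binom{m+n-2}{n-1}$ independent conditions on forms of degree $p$, whence
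$$h^0(M,kL)\leq\binom{k+n}{n}-(\eta k-1)\binom{m+n-2}{n-1}.$$
If this held for arbitrarily large $k$, we would get $L^n\leq1-n\eta c^{1-n}=1-n/2c^n$. This proves the claim, and in particular $U_k\neq0$.

Consider the multiplier ideal $\sJ=\sJ(\frac ck\cdot|U_k|)$; see \cite[Chapter 9]{La} for the facts used here. Since $c(1-\eta)=2n+1$, we have $\sJ\subset\fm_x^{n+2}$. The ideal $\sJ$ is trivial wherever the base ideal of $U_k$ has order less than $k/c$. By the claim, $x$ is therefore an isolated point of its zero locus. For large divisible $\ell$, the divisor $A=-2K+\ell N$ is integral, and
$$A-cL=(\ell-c)N-(2-c\tau)K$$
is ample. Indeed $c\tau<2$, and $N-tK$ is ample for $0<t\leq\tau$. Nadel vanishing gives $H^1(M,\sO(K+A)\otimes\sJ)=0$, so $K+A=-K+\ell N$ generates $(n+1)$-jets at $x$. Choose a section of it whose leading form at $x$ has degree $n+1$ and does not vanish on the tangent cone of $\Gamma_0$. We obtain
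$$-K\cdot\Gamma_0=(-K+\ell N)\cdot\Gamma_0\geq n+1.$$

Thus $\sR$ has length at least $n+1$. By the Ionescu-Wi\'sniewski inequality \cite{W}, the exceptional locus and any nontrivial fiber of its contraction have dimensions adding up to at least $2n$. So $M$ is contracted to a point. Hence $M$ is Fano and all of its curves have anticanonical degree at least $n+1$. By \cite{CMS}, $M\cong\PP^n$.
\end{proof}

We need two more applications of the maximum principle. The first is a Schwarz lemma in the style of Royden \cite{Ro} and Ni \cite{Ni}. Write $\omega_0=\omega_{\PP^n}$.

\begin{lem}\label{lem:max}
Let $\omega=\omega_0+\ddbar\varphi$ be a K\"ahler metric on $\PP^n$ with $H(\omega)\geq2-2\delta$, where $0\leq\delta\leq\frac12$.
\begin{enumerate}
\item We have $\omega_0\leq(1+2\delta)e^{3\osc\varphi}\omega$.
\item If $\varphi$ attains its minimum at $x$ and $r<\frac13$, then $\varphi\leq\varphi(x)-2\log(1-3r)$ on $B_\omega(x,r)$.
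\end{enumerate}
\end{lem}
\begin{proof}
(1) Let the $\omega$-unit vector $v$ at $y$ maximize $\log(|v|_{\omega_0}^2/|v|_\omega^2)-3\varphi$ over the projectivized tangent bundle, and put $\mu=|v|^2_{\omega_0}$. Restrict both metrics to the complex line spanned by $v$ in $\omega$-normal coordinates at $y$. The induced curvature of $\omega$ at $y$ is $H(v)$, and that of $\omega_0$ is at most $2$. Since $\partial_v\partial_{\bar v}\varphi=1-\mu$, the maximum principle on this line gives
$$0\geq-2\mu+H(v)-3(1-\mu)=\mu+H(v)-3.$$
Hence $\mu\leq1+2\delta$, and (1) follows.

(2) Give $\sO(1)$ the metric $e^{-\varphi}h_{FS}$, which has curvature $\omega$. Let $s\neq0$ be a holomorphic section and put $\alpha=\nabla s$, so that $\nabla_{\bar k}\alpha_j=-g_{j\bar k}s$. At a point where $\alpha\neq0$, let $v$ be a unit vector with $|\alpha(v)|=|\alpha|$. Then $|\nabla_{\bar v}\alpha|=|s|$ and $\nabla_v\nabla_{\bar v}\alpha=-\alpha$. Commuting derivatives gives $\langle\nabla_{\bar v}\nabla_v\alpha,\alpha\rangle=(H(v)-2)|\alpha|^2$. Therefore
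$$\partial_v\partial_{\bar v}|\alpha|^2\geq(H(v)-3)|\alpha|^2+|s|^2,\qquad\partial_v\partial_{\bar v}|s|^2=|\alpha|^2-|s|^2.$$
As $H\geq1$, we find $|\alpha|^2\leq2|s|^2$ at a maximum point of $|\alpha|^2+3|s|^2$. Hence $|\alpha|^2\leq5\sup|s|^2$ everywhere, and $|s|$ is Lipschitz with constant $3\sup|s|$. Now choose $s$ whose Fubini-Study norm attains its maximum $1$ at $x$. Then $\sup|s|=|s|(x)=e^{-\varphi(x)/2}$. On $B_\omega(x,r)$ we get $e^{-\varphi/2}\geq|s|\geq(1-3r)e^{-\varphi(x)/2}$.
\end{proof}

All the ingredients for Theorem \ref{thm:main} are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the theorem fails for some $\vep$, and take counterexamples $(M_i,\omega_i)$ with $\delta_i\to0$. By Proposition \ref{prop:hol} we may assume that $M_i=\PP^n$. Then $[\omega_i]=t_i[\omega_0]$ with $t_i^n>1-\delta_i$, and $t_i\leq1$ because $S(\omega_i)\geq n(n+1)$. Replacing $\omega_i$ by $\omega_i/t_i$, we arrange that
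$$\omega_i\in[\omega_0],\qquad H(\omega_i)\geq2-2\delta_i\geq1,\qquad S(\omega_i)\geq n(n+1)(1-\delta_i).$$
We apply Theorem \ref{thm:scalar} to $(n+1)\omega_i$. After pulling back by automorphisms, $\omega_i\to\omega_0$ and $\omega_i^n\to\omega_0^n$ in $L^1$. Write $\omega_i=\omega_0+\ddbar\varphi_i$ with $\sup\varphi_i=0$. Then $\varphi_i\to0$ in $L^1$.

Let $d_i$ and $B_i$ denote distances and balls for $\omega_i$, and let $V=(2\pi)^n$. Since $t_i\to1$, it suffices to show that, along a subsequence, $\omega_i\geq(1-o(1))\omega_0$ and $d_i\to d_0$ uniformly. By Lemma \ref{lem:bw} for $\omega_i/2$, for each small $r>0$ there is $C_r$, independent of $i$ and $x$, such that
\begin{equation}\label{eq:bw}
\sup_{\PP^n}u\leq\sup_{B_i(x,r)}u+C_r\qquad\text{for all $\omega_i$-plurisubharmonic }u.
\end{equation}

\medskip
\noindent\emph{Step 1: $\varphi_i\to0$ uniformly.} Fix $b>1$, and use the Aubin-Yau theorem to solve
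$$(\omega_0+\ddbar\psi_i)^n=e^{\psi_i-b\varphi_i}\omega_i^n.$$
This is the approximation of the envelope of $b\varphi_i$ used in \cite{Be}. At a maximum point of $\psi_i-b\varphi_i$ we have $\omega_0+\ddbar\psi_i\leq\omega_0+b(\omega_i-\omega_0)\leq b\omega_i$. Therefore $\psi_i\leq b\varphi_i+n\log b$ everywhere. Integrating the equation gives
$$V\leq e^{1+\sup\psi_i}V+b^n\int_{\{b\varphi_i<-1\}}\omega_i^n.$$
The last integral tends to $0$, so $\sup\psi_i\geq-2$ for large $i$. The function $u=\psi_i-\varphi_i$ is $\omega_i$-plurisubharmonic, and it satisfies $\sup u\geq-2$ and $u\leq(b-1)\varphi_i+n\log b$. By \eqref{eq:bw}, for every $x$,
$$\sup_{B_i(x,r)}\varphi_i\geq-\frac{2+C_r+n\log b}{b-1}.$$
Taking $x$ to be a minimum point of $\varphi_i$ and using Lemma \ref{lem:max}(2), we obtain
$$\liminf_{i\to\infty}\ \inf\varphi_i\geq-\frac{2+C_r+n\log b}{b-1}+2\log(1-3r).$$
Let $b\to\infty$ and then $r\to0$ to finish this step.

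By Lemma \ref{lem:max}(1), there are now $\vep_i>0$ tending to $0$ such that
\begin{equation}\label{eq:lower}
\theta_i:=\omega_i-(1-\vep_i)\omega_0\geq0.
\end{equation}
In particular $d_i\geq\sqrt{1-\vep_i}\,d_0$. It remains to bound $d_i$ from above.

\medskip
\noindent\emph{Step 2: distance functions converge in capacity.} Let $(x_i,y_i)$ maximize $d_i-d_0$, and put $f_i=d_i(x_i,\cdot)$. These functions are uniformly bounded by Tsukamoto's theorem. Almost everywhere, $|df_i|^2_{\omega_0}$ is at most the largest eigenvalue of $\omega_i$ with respect to $\omega_0$, which tends to $1$ in $L^1$. So a subsequence of $f_i$ converges in $L^2$, and weakly in $W^{1,2}$, to a function $f$ which is $1$-Lipschitz for $d_0$. The differences $q_i=f_i-f$ are uniformly bounded Lipschitz functions, and
$$\sqrt{-1}\partial q_i\wedge\dbar q_i\leq\omega_i+\omega_0\leq2\omega_0+\theta_i$$
almost everywhere. We claim that for each $\Lambda>0$,
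\begin{equation}\label{eq:cap}
\sup_u\int_{\PP^n}q_i^2\,\omega_u^n\to0,
\end{equation}
where $\omega_u=\omega_0+\ddbar u$ and $u$ ranges over $\omega_0$-plurisubharmonic functions with $0\leq u\leq\Lambda$. The argument is modelled on the theory of the complex Sobolev space; see \cite{Vi}.

By regularization \cite{BK} and the Bedford-Taylor convergence theorem, we may assume that $u$ is smooth, after increasing $\Lambda$ by $1$. Put
$$T_j=\omega_u^j\wedge\omega_0^{n-1-j},\qquad A_j=\int q_i^2\,\omega_u^j\wedge\omega_0^{n-j}.$$
We have $\int\sqrt{-1}\partial u\wedge\dbar u\wedge T_j=\int u(\omega_0-\omega_u)\wedge T_j\leq\Lambda V$. For cohomological reasons, $\int\theta_i\wedge T_j=\vep_iV$. Integration by parts, the Cauchy-Schwarz inequality and \eqref{eq:lower} now give
\begin{align*}
A_{j+1}-A_j&=-2\int q_i\sqrt{-1}\partial q_i\wedge\dbar u\wedge T_j\\
&\leq2\sqrt{\Lambda V}\Big(\int q_i^2\,(2\omega_0+\theta_i)\wedge T_j\Big)^{1/2}\leq C\sqrt{A_j+\vep_i}.
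\end{align*}
The quantity $A_0$ is independent of $u$ and tends to $0$, so \eqref{eq:cap} follows by induction on $j$.

\medskip
\noindent\emph{Step 3: distance functions converge uniformly.} Fix a small $r>0$. For $z\in\PP^n$, let $u$ be the extremal function of the compact set $B_i(z,r)$. This is the upper semicontinuous regularization of
$$\sup\{w: w\text{ is $\omega_0$-plurisubharmonic and }w\leq0\text{ on }B_i(z,r)\}.$$
Applying \eqref{eq:bw} to $w-\varphi_i$ and using Step 1, we see that $0\leq u\leq C_r+1$ for large $i$. The measure $\omega_u^n$ has mass $V$ and is supported in $B_i(z,r)$; see \cite{GZ}. By \eqref{eq:cap}, there is $z'\in B_i(z,r)$ with $|q_i(z')|\leq o(1)$, uniformly in $z$. Moreover $|f_i(z)-f_i(z')|\leq r$, and $|f(z)-f(z')|\leq d_0(z,z')\leq2r$ by \eqref{eq:lower}. Hence $\sup|q_i|\leq3r+o(1)$. Since $r$ is arbitrary, $q_i\to0$ uniformly. Finally,
$$d_i(x_i,y_i)=f_i(y_i)-f_i(x_i)\leq d_0(x_i,y_i)+2\sup|q_i|.$$
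By the choice of $(x_i,y_i)$, we have $d_i\leq d_0+o(1)$ uniformly. Together with \eqref{eq:lower}, this shows that the original metrics satisfy the conclusion of the theorem for large $i$, contrary to their choice.
\end{proof}

\newcommand{\sRdummy}{}

\end{document}
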